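\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\RP}{\mathsf P}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Cohen--Macaulay modules over double covers of the node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burban and Gnedin showed that the non--reduced curve singularities
$\kk\llbracket x,y,z\rrbracket/(xy,y^q-z^2)$ are Cohen--Macaulay tame. We give a
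short proof which works in every characteristic and does not quote the solution
of any matrix problem. It also yields the classification of the indecomposable
Cohen--Macaulay modules over $\kk\llbracket x,y,z\rrbracket/(xy,z^2)$.
\end{abstract}

\maketitle

\section*{Introduction}

To prove that a curve singularity is Cohen--Macaulay tame, one usually translates
its modules into a matrix problem and quotes the solution of that problem. This
article treats a series of singularities for which the whole argument, including
the linear algebra, takes a few pages.

Let $\kk$ be an algebraically closed field. Put $x^\infty=y^\infty=0$ and
$$
\RP_{pq}=\kk\llbracket x,y,z\rrbracket/(xy,\ x^p+y^q-z^2),\qquad 2\le p,q\le\infty .
$$
In characteristic two one uses slightly different equations, see
Section~\ref{S:tame}. The following is known about these rings.
\begin{itemize}
\item For finite $p$ and $q$ they are reduced, and Drozd and Greuel \cite{DG}
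proved that they are tame.
\item Burban and Gnedin \cite[Theorem 2.1]{BG} proved that the non--reduced rings
$\RP_{\infty q}$, $2\le q\le\infty$, are tame. They pass to the minimal overring by
a theorem of Bass, and then to a category of triples. The description of modules
and morphisms over the singularities $\mathsf A_n$ and $\mathsf A_\infty$ turns
triples into representations of a bunch of semi--chains. These are tame by a
theorem of Bondarenko \cite{Bo}.
\item The last step carries most of the difficulty. This matrix problem goes back
to Nazarova and Roiter \cite{NR}. Other treatments are due to Crawley-Boevey
\cite{CB} and Deng \cite{De}.
\item In characteristic zero there is a second approach to $\RP_{\infty q}$, also
pointed out in \cite{BG}. It rests on the work of Burban and Drozd \cite{BD} on
surface singularities and decorated bunches of chains.
\end{itemize}

\noindent
Our results are as follows.

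\medskip\noindent
1.~We prove the theorem of Burban and Gnedin without any of the tools just listed
(Theorem~\ref{T:main}). The proof treats all the double covers \eqref{E:P} of the
node at once. It is built on one statement, Proposition~\ref{P:key}, about a
$\kk\llbracket t\rrbracket$--lattice with an operator satisfying a quadratic
equation. We use this statement in two ways:
$$
\text{module}\ \longmapsto\ \text{vector space with two glued filtrations}\
\longmapsto\ \text{paths and cycles}.
$$
For the first passage it is applied to the two branches of the module. For the
second it is applied to the Rees module of a filtered vector space, where it
supplies the step of a short induction. What remains is a single invertible matrix
or a pair of idempotents.

\medskip\noindent
2.~The induction is canonical. From this we recover the classification of the
indecomposable modules over $\RP_{\infty\infty}$ by strings and bands
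\cite[Section 3]{BG}, see Theorem~\ref{T:class}. This part is not needed for
tameness.

\medskip\noindent
\emph{Sources of the method}. As in \cite{DG,BG}, we describe a module by a
subspace of a quotient of a larger lattice. The idea of a problem which reproduces
itself under reduction is due to Nazarova and Roiter, and Theorem~\ref{T:normal} is
a coordinate--free counterpart of the existence of the canonical forms of
\cite{Bo,CB,De}. Linear relations were introduced into the subject by Gelfand and
Ponomarev \cite{GP} and adapted to idempotents by Crawley-Boevey. Our induction is
modelled on the repeated refinement of two flags in the work of B\'edard \cite{Be},
Lusztig \cite{Lu}, and Moonen and Wedhorn \cite{MW}. For an operator of square
zero, the filtration in Proposition~\ref{P:key} is that of the Bockstein spectral
sequence. Our contribution is the observation that this one construction handles
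both the modules and the matrix problem, semi--chains included.

\section{Glued filtrations}

\subsection{Definitions}
In this section all vector spaces are finite dimensional.

\begin{definition}
A \emph{gluing} of a vector space $W$ consists of a decomposition of $W$ into a
direct sum of non--zero subspaces, called \emph{pieces}, and a set of
\emph{arrows}. An arrow is either
\begin{itemize}
\item a \emph{link}, i.e.~an isomorphism from one piece onto another one, or
\item a \emph{loop}, i.e.~an idempotent endomorphism of a piece, possibly zero.
\end{itemize}
Every piece has to belong to exactly one arrow. A gluing $\sigma_1$ of $W$
\emph{refines} a gluing $\sigma$ of $W$ if each arrow of $\sigma_1$ is a
restriction of an arrow of $\sigma$.
\end{definition}

\noindent
Refinement is transitive. Note that a link $U\to eU$ can be a restriction of a loop
$e$. If a construction produces zero pieces, we discard them and their arrows.

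For a filtration $0=F_0\subseteq\dots\subseteq F_s=W$, let $\gr W$ be the direct
sum of the \emph{factors} $F_i/F_{i-1}$. A \emph{splitting} is a choice of sections
of the maps $F_i\to F_i/F_{i-1}$. We write it as an identification $\gr W=W$. A
\emph{glued filtration} is a filtration together with a gluing of $\gr W$ whose
pieces are the factors.

\subsection{Lattices with a quadratic operator}
Let $O=\kk\llbracket t\rrbracket$ and $t^\infty=0$. A \emph{lattice} is a free
$O$--module $N$ of finite rank. We write $\bar N=N/tN$ and consider the equations
$$
\text{(I)}\ \ w^2=0,\qquad
\text{(II)}\ \ w^2=t^sw,\qquad
\text{(III)}\ \ w^2=t^s\alpha w+t^{2s-1}\beta\quad(\alpha\in O,\ \beta\in O^*).
$$

\begin{lemma}\label{L:gen}
If $f\in O[z]$ is monic of degree two, then the $O$--algebra $O[z]/(f)$ has a
generator $w$ satisfying one of these equations.
\end{lemma}

\begin{proof}
If $f$ has a root $r\in O$, take for $w$ a suitable unit multiple of $z-r$.
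Otherwise $f$ defines a quadratic field extension of $\kk(\!(t)\!)$. It is totally
ramified, so its valuation ring is $O\oplus O\pi$, where $\pi$ satisfies an
Eisenstein equation \cite[I.6 and II.2]{Se}. The subring $O[z]/(f)$ equals
$O\oplus Ot^{s-1}\pi$ for some $s\ge1$, and $w=t^{s-1}\pi$ satisfies (III).
\end{proof}

\begin{proposition}\label{P:key}
Let $N$ be a lattice with an endomorphism $w$ satisfying {\rm(I)}, {\rm(II)} or
{\rm(III)}. Then $\bar N$ has a canonical glued filtration, whose arrows $\varphi$
carry weights $|\varphi|\in\NN_0\cup\{\infty\}$, with the following property. For
every splitting $\gr\bar N=\bar N$ there is a $\kk$--linear section
$\ell\colon\bar N\to N$ such that
\begin{equation}\label{E:key}
w\,\ell(v)=t^{|\varphi|}\,\ell(\varphi v)
\end{equation}
for each arrow $\varphi$ and each $v$ in its source.
\end{proposition}

\begin{proof}
For $j\ge0$ consider the subspace
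$$
R_j=\bigl\{(\bar m,\bar n)\ \big|\ m,n\in N,\ wm=t^jn\bigr\}\subseteq\bar N\oplus\bar N .
$$
Let $Z_j$ and $B_j$ be its first and second projections, and put $B_{-1}=0$. Then
$$
(v,0)\in R_j\iff v\in Z_{j+1},\qquad (0,v)\in R_j\iff v\in B_{j-1}.
$$
Hence $R_j$ is the full preimage in $Z_j\oplus B_j$ of the graph of an isomorphism
$$
\varphi_j\colon Z_j/Z_{j+1}\longrightarrow B_j/B_{j-1}.
$$
Our filtration is
$$
0=B_{-1}\subseteq B_0\subseteq\dots\subseteq B_{s-1}\subseteq Z_s\subseteq\dots\subseteq Z_0=\bar N,
$$
with the links $\varphi_j$ of weight $j$ for $0\le j<s$. We have to check the middle
inclusion and to define a loop on $H=Z_s/B_{s-1}$. Let $E_0$ be the image of
$\ker w$ in $\bar N$.
\begin{itemize}
\item[(I)] Choose $s$ so large that $wN\cap t^sN\subseteq twN$. Then
$B_{s-1}\subseteq E_0=Z_s$. Give $H$ the zero loop, of weight $\infty$. A larger
$s$ only adds zero factors.
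\item[(II)] Let $E_1$ be the image of $\ker(w-t^s)$. The equation $wm=t^sn$ holds if
and only if $wn=t^sn$ and $w(m-n)=0$. Thus $R_s=\{(v_0+v_1,v_1)\mid v_i\in E_i\}$,
which gives $Z_s=E_0+E_1$ and $B_{s-1}=E_0\cap E_1$. Give $H$ the loop of weight $s$
which is $0$ on $E_0/B_{s-1}$ and $1$ on $E_1/B_{s-1}$.
\item[(III)] Applying the injective map $w-t^s\alpha$, we see that $wm=t^{s-1}n$ is
equivalent to $wn=t^s(\alpha n+\beta m)$. Since $\beta$ is a unit, $B_{s-1}=Z_s$ and
$H=0$.
\end{itemize}
Now fix a splitting. Let $v$ run through a basis of the source of $\varphi_j$. As
$(v,\varphi_jv)\in R_j$, there are lifts $\ell(v)$ and $\ell(\varphi_jv)$ satisfying
\eqref{E:key}. In $H$ take a basis of eigenvectors of the loop. One with eigenvalue
$i\in\{0,1\}$ lies in $E_i$, because $B_{s-1}\subseteq E_i$, and we lift it to
$\ker(w-it^s)$. This defines $\ell$ on a basis of $\bar N$.
\end{proof}

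\begin{remark}\label{R:graded}
The same proof applies to a graded free $\kk[t]$--module $N$ of finite rank with an
endomorphism $w$ of degree $s$ satisfying (II). Then $Z_j$, $B_j$, $E_0$, $E_1$ are
graded and all arrows are homogeneous. If the splitting preserves degrees, we can
take homogeneous bases and lifts, so that $\ell$ preserves degrees too.
\end{remark}

\subsection{The normal form}
Suppose that each piece of a gluing $\sigma$ of $W$ is filtered. Then $\gr W$
denotes the sum of all the factors, and a splitting means a splitting of each piece.

\begin{lemma}\label{L:derive}
In this situation each factor has a canonical filtration, and the factors of these
new filtrations are the pieces of a canonical gluing $\sigma'$ of $\gr\gr W$ with
the following property. For every splitting $\gr\gr W=\gr W$ there is a splitting
$\gr W=W$ under which $\sigma'$ refines $\sigma$.
\end{lemma}

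\begin{proof}
We may assume that $\sigma$ has only one arrow.

Let this be a loop $e$, and let $0=F_0\subseteq\dots\subseteq F_s=W$ be the
filtration. Put $F_i=W$ for $i>s$ and apply Remark~\ref{R:graded} to
$$
N=\bigoplus_{i\ge0}F_it^i\subseteq W[t],\qquad w=t^se .
$$
We get a filtration of $\bar N=\gr W$ by graded subspaces, that is, a filtration of
each $F_i/F_{i-1}$. The homogeneous components of the arrows form $\sigma'$. At
$t=1$ the section $\ell$ becomes a splitting $\gr W=W$, and \eqref{E:key} says that
each arrow of $\sigma'$ is a restriction of $e$.

Now let the arrow be a link $\varphi\colon W_1\to W_2$. Filter $W=W_1\oplus W_2$ by
running first through the filtration of $W_1$ and then through that of $W/W_1=W_2$.
Apply the first case to the idempotent $e$ which is $\varphi$ on $W_1$ and the
identity on $W_2$. The resulting splitting maps $\gr W_1$ onto $W_1$. Since $e$ is
injective on $W_1$ and has image $W_2$, each piece of $\sigma'$ in $W_1$ must be the
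source of a link, and this link is a restriction of $\varphi$. The targets of these
links fill $W_2$, so they are all the remaining pieces. In particular, the splitting
maps $\gr W_2$ onto $W_2$, as required.
\end{proof}

\begin{definition}
A \emph{datum} $(W,\sigma,\tau)$ consists of a gluing $\sigma$ of $W$ with filtered
pieces and a gluing $\tau$ of $\gr W$ whose pieces are the factors. A \emph{normal
form} of the datum is a splitting $\gr W=W$ together with refinements of $\sigma$
and of $\tau$ which have the same pieces.
\end{definition}

\begin{theorem}\label{T:normal}
Every datum has a normal form.
\end{theorem}

\begin{proof}
Fix $\dim W$ and use descending induction on the number of pieces of $\sigma$. If all
filtrations are trivial, then $\sigma$ and $\tau$ already have the same pieces.
Otherwise $\tau$ has more pieces than $\sigma$, so the \emph{derived datum}
$(\gr W,\tau,\sigma')$ has a normal form. This is a splitting $\gr\gr W=\gr W$ with
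refinements of $\tau$ and $\sigma'$ having the same pieces. By Lemma~\ref{L:derive}
there is a splitting $\gr W=W$ under which $\sigma'$, and hence its refinement,
refines $\sigma$.
\end{proof}

\subsection{Pairs of idempotents}
Put $\Lambda=\kk[T,T^{-1},(1-T)^{-1}]$. To \emph{specialize} is to substitute some
$\lambda\in\kk\setminus\{0,1\}$ for $T$. We write $J_n(\lambda)$ for a Jordan block.
The next lemma is classical; for the identity in its proof compare \cite[I.4.6]{Ka}.

\begin{lemma}\label{L:idem}
For each $n$, the indecomposable pairs of idempotents $(e,f)$ on $\kk^n$ are, up to
conjugation, specializations of finitely many pairs of idempotent matrices over
$\Lambda$.
\end{lemma}

\begin{proof}
The operators $(e-f)^2$ and $(1-e-f)^2$ commute with $e$ and $f$, and their sum is
$1$. By Fitting's lemma one of them is invertible. Replacing $f$ by $1-f$ if
necessary, assume that it is the second. Then
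$\im f\cap\ker e=0=\ker f\cap\im e$. Hence $e$ and $f$ have the same rank, $\im f$ is
the graph of a map $\im e\to\ker e$, and $\ker f$ is the graph of a map
$\ker e\to\im e$. These two maps form an odd operator $g$ on the
$\mathbb Z/2$--graded space $\im e\oplus\ker e$, and
$$
f=(1+g)\,e\,(1+g)^{-1}.
$$
So $g$ is indecomposable as a graded operator, and therefore nilpotent or invertible.
If it is nilpotent, it has a single Jordan chain of homogeneous vectors, which leaves
two possibilities. Otherwise
$g=\left(\begin{smallmatrix}0&J_{n/2}(\lambda)\\1&0\end{smallmatrix}\right)$ in
suitable bases. Here $\lambda\ne0,1$, as $g$ and $1+g$ are invertible.
\end{proof}

\section{Tameness of $\CM(\RP)$}\label{S:tame}

Let $\kk$ have any characteristic. Put $D=\kk\llbracket x,y\rrbracket/(xy)$ and
\begin{equation}\label{E:P}
\RP=D[z]/(z^2-az-b),\qquad a\in(x,y),\quad b\in(x,y)^2 .
\end{equation}
This includes all $\RP_{pq}$. It also includes the forms of $\RP_{\infty q}$ used in
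\cite{BG} in characteristic two, given by $z^2=y^sz$ and
$z^2=y^{s+r}z+y^{2s+1}$ with $r,s\ge1$.

Set $t=x+y$. The normalization of $D$ is
$\tilde D=\kk\llbracket x\rrbracket\times\kk\llbracket y\rrbracket=O\times O$, and
$D=\kk+t\tilde D$. Let
$$
S=\tilde D[z]/(z^2-az-b)=S_x\times S_y .
$$
A module over $\RP$ or $S$ is (maximal) Cohen--Macaulay if and only if it is a lattice
over $O$. To $M\in\CM(\RP)$ we attach the Cohen--Macaulay $S$--module
$\tilde M=\tilde DM\subseteq M[t^{-1}]$.

\begin{definition}
A \emph{family} is a $\RP\otimes_\kk\Lambda$--module which is free of finite rank over
$O\otimes_\kk\Lambda$. Its \emph{members} are its specializations. Constant families
are allowed. The ring $\RP$ is \emph{Cohen--Macaulay tame} if countably many families
contain all indecomposable objects of $\CM(\RP)$ up to isomorphism, and the members of
some family are indecomposable and pairwise non--isomorphic.
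\end{definition}

\begin{theorem}\label{T:main}
The ring $\RP$ is Cohen--Macaulay tame. In particular, this holds for
$\RP_{\infty q}$ with $2\le q\le\infty$. More precisely:
\begin{enumerate}
\item There are countably many $N\in\CM(S)$ up to isomorphism. If $\RP$ is reduced,
there are finitely many of each rank over $O$.
\item For each $N$, finitely many families contain all indecomposable
$M\in\CM(\RP)$ with $\tilde M\cong N$.
\item There is a family of pairwise non--isomorphic indecomposable modules.
\end{enumerate}
\end{theorem}

\noindent
We first introduce the standard form of a module. For each \emph{colour}
$c\in\{x,y\}$ fix a generator $w_c$ of $S_c$ as in Lemma~\ref{L:gen}, and write its
equation as $w_c^2=a_cw_c+b_c$. For the rings of \cite{BG} one simply takes $w_c=z$,
except that $w_y=(z+y^s)/2$ for the equation $z^2=y^{2s}$.

\begin{definition}
A \emph{diagram} $\Delta$ is a finite dimensional vector space $V$ with two gluings
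$\tau_x,\tau_y$ having the same pieces. Some zero loops are marked as \emph{void}, at
most one on each piece. Every other arrow has a weight in $\NN_0\cup\{\infty\}$. The
weight $j$ of a link of $\tau_c$ is required to be finite, with $b_c\in t^jO$. The
\emph{graph} of $\Delta$ has the pieces as vertices and the arrows as edges, and it
records their colours, directions, weights and marks.
\end{definition}

\noindent
Let $V_c$ be the sum of the pieces without a void loop of colour $c$. The two
projections embed $V$ into $V_x\oplus V_y$. Define a $\tilde D$--module and a
$D$--submodule by
$$
N(\Delta)=(O\otimes V_x)\oplus(O\otimes V_y),\qquad M(\Delta)=V+tN(\Delta).
$$
Let $w_c$ act $O$--linearly on $O\otimes V_c$ as follows. For $v$ in the source of a
non--void arrow $\varphi$ of $\tau_c$, put
\begin{equation}\label{E:action}
w_cv=t^{|\varphi|}\varphi v,\qquad\text{and}\qquad
w_c(\varphi v)=a_c\,\varphi v+t^{-|\varphi|}b_c\,v\quad\text{if $\varphi$ is a link}.
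\end{equation}
In $S_c$ the element $z$ is an $O$--linear combination of $1$ and $w_c$. The same
combinations define an operator $z$ on $N(\Delta)$. It makes $M(\Delta)$ a
Cohen--Macaulay $\RP$--module exactly when
\begin{equation}\label{E:closed}
z^2=az+b\qquad\text{and}\qquad zM(\Delta)\subseteq M(\Delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
1.~\emph{Every $M\in\CM(\RP)$ comes from a diagram.} Write
$N=\tilde M=N_x\oplus N_y$. Since $t\tilde D\subseteq D$, we have
$tN\subseteq M\subseteq N$. Put
$$
V=M/tN\subseteq\bar N_x\oplus\bar N_y .
$$
Both projections $\pi_c\colon V\to\bar N_c$ are surjective. Pull back to $V$ the glued
filtration which Proposition~\ref{P:key} attaches to $(N_c,w_c)$. This adds the factor
$\ker\pi_c$, on which we put a void loop. Thus $V$ has two glued filtrations. Place
them on the two summands of $V\oplus V$, and let $\sigma$ be the gluing whose only
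arrow is the identity map from the first summand to the second. This is a datum.

A refinement of $\sigma$ decomposes both copies of $V$ in the same way. So
Theorem~\ref{T:normal} gives splittings of the two filtrations of $V$, and refinements
$\tau_x,\tau_y$ of their gluings with the same pieces. The arrows inherit weights and
marks. Since $\ker\pi_x\cap\ker\pi_y=0$, and since the weights in case (III) are less
than $s$, we obtain a diagram $\Delta$.

The map $\pi_c$ identifies $V_c$ with $\bar N_c$, and the splitting of colour $c$
induces a splitting of $\bar N_c$. The corresponding section $\ell$ from
Proposition~\ref{P:key} identifies $N_c$ with $O\otimes V_c$. The first formula of
\eqref{E:action} is then \eqref{E:key}, and the second follows by applying $w_c$ to the
first. As $M$ is the preimage of $V$ in $N$, we get $M\cong M(\Delta)$.

The same formulas, applied to the unrefined gluing of $\bar N_c$, show that any
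$N_c\in\CM(S_c)$ is determined by the weights, the dimensions of the pieces and the
rank of the loop. If $\RP$ is reduced, case (I) does not occur and the weights are
bounded. This proves (1).

\medskip\noindent
2.~\emph{Indecomposable diagrams.} View $\Delta$ as a representation of its graph. A
decomposition of this representation decomposes $M(\Delta)$, compatibly with $z$.
Suppose that $M(\Delta)$ is an indecomposable $\RP$--module. Then the representation is
indecomposable and the graph is connected. Each vertex lies on exactly one edge of each
colour, so there are two cases. In both, all pieces have the same dimension $n$.
\begin{itemize}
\item The graph is a cycle of links. In suitable bases all links but one are identity
matrices, and the last one is $J_n(\lambda)$ with $\lambda\neq0$.
\item The graph is a path of links, possibly of length zero, with a loop at each end.
In suitable bases all links are identity matrices, and the two loops form an
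indecomposable pair of idempotents.
\end{itemize}

\medskip\noindent
3.~\emph{The families.} Fix $N$. In Step 1, $\dim V$ is at most the rank of $N$, and the
weights are among those of $N_x$ and $N_y$. So only finitely many graphs and dimensions
$n$ occur. Fix one such choice. It determines $N_0=N(\Delta)$ and $M_0=M(\Delta)$ as
$D$--modules.

By Step 2, the arrows are obtained by specializing one of finitely many systems of
matrices over $\Lambda$, invertible on the links. For a cycle we use $J_n(T)$ and
$J_n(1)$, and for a path we use Lemma~\ref{L:idem}. By \eqref{E:action}, each system
defines an operator $z(T)\in\End_D(N_0)\otimes_\kk\Lambda$. The conditions
\eqref{E:closed} for $z(\lambda)$ say that a certain element of
$$
\bigl(\End_D(N_0)\oplus\Hom_D(M_0,N_0/M_0)\bigr)\otimes_\kk\Lambda
$$
vanishes at $\lambda$. If this element is zero, $z(T)$ makes $M_0\otimes_\kk\Lambda$ a
family. If not, it vanishes at finitely many $\lambda$, and finitely many constant
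families suffice. This proves (2).

\medskip\noindent
4.~\emph{A parameter does occur.} By the assumptions on $a$ and $b$, the ring
$A=\tilde D[z/t]$ is a product $A_x\times A_y$ of free $O$--algebras of rank two. We have
$\RP\subseteq\kk+tA$. Subtracting suitable scalars from $z/t$, choose a generator $\xi$
of $A_x$ which is not a unit and a generator $\eta$ of $A_y$ which is a unit. Put
$$
v_\lambda=(\lambda\xi,\eta),\qquad M_\lambda=\kk+\kk v_\lambda+tA .
$$
These $\RP$--modules form a family, with basis $1,\,v_T,\,(t,0),\,(t\xi,0)$.

Since $M_\lambda[t^{-1}]=\RP[t^{-1}]$, a morphism $M_\lambda\to M_\mu$ is multiplication by
some $g\in M_\mu$. Modulo $tA$ we have $g\equiv\alpha+\beta v_\mu$ and
$gv_\lambda\equiv\gamma+\delta v_\mu$ with $\alpha,\beta,\gamma,\delta\in\kk$, that is,
$$
(\alpha+\beta\mu\xi)\lambda\xi\equiv\gamma+\delta\mu\xi,\qquad
(\alpha+\beta\eta)\eta\equiv\gamma+\delta\eta .
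$$
The first congruence gives $\gamma=0$, as $\xi$ is not a unit. Dividing the second by
$\eta$ gives $\beta=0$ and $\delta=\alpha$. The first now gives $\alpha(\lambda-\mu)=0$. If
$\lambda\ne\mu$, then $g\in tA$, so $g$ is not surjective. If $\lambda=\mu$ and $g$ is
idempotent, then $g$ or $1-g$ is an idempotent in $tA$, hence zero. This proves (3).
\end{proof}

\begin{remark}
Step 1 never uses that the subspace $V$ is stable under $z$. Stability enters only in
Step 3, as a closed condition on the parameter. This is why we do not have to pass to
the minimal overring of $\RP$.
\end{remark}

\section{Cohen--Macaulay modules over $\RP_{\infty\infty}$}

Let $\RP=\kk\llbracket x,y,z\rrbracket/(xy,z^2)$ and $w_x=w_y=z$. Both colours are in case
(I). So every loop obtained in Step 1 above is zero, and is either void or of weight
$\infty$. In this section we consider only such diagrams.

A \emph{symmetry} of a graph is a non--trivial permutation of the vertices which preserves
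the edges with their colours, directions, weights and marks. A reflection of a path or a
cycle reverses a link or exchanges the two colours at a vertex. Hence paths have no
symmetries, and the symmetries of cycles are rotations.

\begin{definition}
A \emph{string} is a diagram with one--dimensional pieces whose graph is a path. A
\emph{band} is a diagram whose graph is a cycle without symmetries and whose monodromy
around the cycle is conjugate to a Jordan block. A string or band is \emph{admissible} if
the target of each link of weight $0$ carries a void loop.
\end{definition}

\begin{theorem}\label{T:class}
The assignment $\Delta\mapsto M(\Delta)$ induces a bijection between the isomorphism
classes of admissible strings and bands and those of indecomposable Cohen--Macaulay
$\RP$--modules other than $\RP$.
\end{theorem}

\begin{proof}
1.~Let $\Delta$ be a string or a band. Then $z^2=0$ on $N(\Delta)$, and $z$ acts on
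$N(\Delta)/tN(\Delta)=V_x\oplus V_y$ through the links of weight $0$. If $\Delta$ is
admissible, this action preserves $V$, so $M(\Delta)$ is a $\RP$--module. Otherwise there
is a link $\varphi\colon U\to U'$ of weight $0$ such that $U'$ is embedded diagonally in
$V_x\oplus V_y$. Then $zU\subseteq V$ forces $\varphi$ to be also a link of weight $0$ of the
other colour. Exactly one band has this property, and its module is $\RP$. It remains to
show that the strings and bands satisfying \eqref{E:closed} correspond bijectively to all
indecomposable modules.

\medskip\noindent
2.~Write an indecomposable module as $M(\Delta)$, with as few pieces as possible. By Step 2
of the proof of Theorem~\ref{T:main}, either $\Delta$ is a string, or it is a cycle whose
monodromy is a Jordan block. If the cycle had symmetries, summing pieces and links over
their orbits would give a diagram with fewer pieces and the same module. So it is a band.

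\medskip\noindent
3.~The datum $X$ attached to a module $M$ involves no choices, and neither do its derived
data $X',X'',\dots$. The first of them with trivial filtrations consists of two gluings
with the same pieces. The proof of Theorem~\ref{T:normal} transports these to $V\oplus V$.
Each piece is a subquotient of a definite factor of $X$, which fixes the colours, weights
and marks. So the resulting diagram $\Delta(M)$ depends, up to isomorphism, only on the
isomorphism class of $M$.

We claim that \emph{any diagram $\Delta$ with $M(\Delta)\cong M$ refines a copy of
$\Delta(M)$}, with the same weights and marks. Indeed, the constructions of
Proposition~\ref{P:key} and Lemma~\ref{L:derive} commute with direct sums. The lattice
$O\otimes V_c$ has one summand for each non--void arrow of $\tau_c$, and on this summand the
first construction returns that arrow. So $\Delta$ gives a normal form of $X$. Next, let
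$(\sigma_1,\tau_1)$ be a normal form of a datum $(W,\sigma,\tau)$ whose loops are zero. Then
$W$, with $\sigma$ and its filtrations, has one summand for each arrow of $\sigma_1$. The
pieces of such a summand are trivially filtered, and the second construction returns that
arrow. So $(\tau_1,\sigma_1)$ is a normal form of the derived datum, whose loops are again
zero. Repeating this until the filtrations are trivial proves the claim.

\medskip\noindent
4.~Let $\Delta$ be a string or band satisfying \eqref{E:closed}, and let $M=M(\Delta)$.
Suppose that two different pieces $U,U'$ of $\Delta$ lie in one piece of $\Delta(M)$. For each
colour their arrows are restrictions of the same arrow. As all loops are zero, these arrows
agree in kind, direction, weight and mark, and their other ends again lie in a common piece.
Walking from $U$ and from $U'$ along the same colours therefore gives a symmetry, which is
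impossible. Hence $\Delta\cong\Delta(M)$, so $M$ determines $\Delta$.

Finally, suppose that $M=M_1\oplus M_2$. By the claim, the disjoint union of $\Delta(M_1)$ and
$\Delta(M_2)$ refines a copy of $\Delta$, and so decomposes $\Delta$ as a representation of its
graph. This representation is indecomposable, so $M_1=0$ or $M_2=0$.
\end{proof}

\begin{remark}
In the notation of \cite{BG}, a link of colour $x$ and weight $i\ge1$ is one of the letters
$\mathbf x_i^{\pm}$, according to its direction. A link of weight $0$ is $\mathbf x_0$, and a
non--void loop is $\mathbf x_\infty$. The same holds for $y$. Isomorphisms of diagrams allow us
to read a path or a cycle in either direction, and to start a cycle at any vertex.
\end{remark}

\begin{example}
Take two pieces $\kk v$ and $\kk v'$. Let $v\mapsto v'$ be a link of colour $x$ and weight
$i\ge1$, and let $v\mapsto\lambda v'$, $\lambda\in\kk^*$, be a link of colour $y$ and weight
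$j\ge1$. Then $M(\Delta)=Dv\oplus Dv'$ with $zv=(x^i+\lambda y^j)v'$ and $zv'=0$. This is the
ideal $(x^i+\lambda y^j,z)$ of $\RP$. By Theorem~\ref{T:class}, these ideals are indecomposable
and pairwise non--isomorphic. They all have the same rank, which is why
Theorem~\ref{T:main}(2) fixes $\tilde M$ and not only the rank.
\end{example}

\begin{thebibliography}{99}

\bibitem{Be} R.~B\'edard, \emph{On the Brauer liftings for modular representations},
J. Algebra \textbf{93} (1985), 332--353.

\bibitem{Bo} V.~Bondarenko, \emph{Representations of bundles of semichained sets and their
applications}, St. Petersburg Math. J. \textbf{3} (1992), 973--996.

\bibitem{BD} I.~Burban and Yu.~Drozd, \emph{Maximal Cohen--Macaulay modules over non--isolated
surface singularities and matrix problems}, Mem. Amer. Math. Soc. \textbf{248} (2017);
arXiv:1002.3042.

\bibitem{BG} I.~Burban and W.~Gnedin, \emph{Cohen--Macaulay modules over some non--reduced curve
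singularities}, arXiv:1301.3305.

\bibitem{CB} W.~Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem},
J. London Math. Soc. (2) \textbf{40} (1989), 9--30.

\bibitem{De} B.~Deng, \emph{On a problem of Nazarova and Roiter}, Comment. Math. Helv.
\textbf{75} (2000), 368--409.

\bibitem{DG} Yu.~Drozd and G.-M.~Greuel, \emph{Cohen--Macaulay module type}, Compositio Math.
\textbf{89} (1993), 315--338.

\bibitem{GP} I.~Gelfand and V.~Ponomarev, \emph{Indecomposable representations of the Lorentz
group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{Lu} G.~Lusztig, \emph{Parabolic character sheaves I}, Mosc. Math. J. \textbf{4} (2004),
153--179.

\bibitem{MW} B.~Moonen and T.~Wedhorn, \emph{Discrete invariants of varieties in positive
characteristic}, Int. Math. Res. Not. (2004), no.~72, 3855--3903; arXiv:math/0306339.

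\bibitem{NR} L.~Nazarova and A.~Roiter, \emph{A problem of I.~M.~Gelfand}, Funct. Anal. Appl.
\textbf{7} (1973), 299--311.

\bibitem{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67},
Springer, 1979.

\end{thebibliography}

\end{document}
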